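\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}

\title{Remarks on ruled cycles in cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mboro's theorem that the integral Chow group $\CH_i(X)$ of a cubic hypersurface of dimension at least $2^i+1$ over an algebraically closed field is generated by cycles swept out by lines. It consists in comparing two tangent lines at the generic point of a subvariety. It needs no resolution of singularities, and applies to singular cubics and in every characteristic. As an independent complement, we shorten the proof of the inversion formula of Shen, Mboro and Lyu.
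\end{abstract}
\maketitle

\section*{Introduction}
Let $X\subset\PP^{n+1}_k$ be a cubic hypersurface, $F(X)$ its scheme of lines and $P\subset F(X)\times X$ the universal line, with projections $p:P\to F(X)$ and $q:P\to X$. For $i\geq 1$, consider the cylinder map
$$P_*=q_*p^*:\CH_{i-1}(F(X))\longrightarrow \CH_i(X).$$
With rational coefficients, its image can be studied using only the fact that lines cover $X$ (see \cite{ELV} and the introduction of \cite{Mboro}). With integral coefficients more is needed. The case $i=1$ was treated by Paranjape (\cite{Par}) and Shen (\cite{Shen1}, \cite{Shen2}), and for singular cubics in characteristic $0$ by Colliot-Th\'el\`ene (\cite{CT}). The purpose of this note is to give a simple proof of the following result.

\begin{theorem}\label{main}
Let $X\subset\PP^{n+1}_k$ be a cubic hypersurface over an algebraically closed field $k$. If $i\geq1$ and $n\geq 2^i+1$, then $P_*:\CH_{i-1}(F(X))\to\CH_i(X)$ is surjective.
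\end{theorem}

This is Mboro's theorem (\cite[Theorem 0.2]{Mboro}) with four hypotheses removed: that $X$ is smooth, that $\operatorname{char}k\neq2$, that $X$ contains a $\PP^i$, and that singularities can be resolved in dimension $\leq i$.

The whole proof is in the first section, and the idea is as follows. Fix a line $L\subset X$ and let $x$ be the generic point of an $i$-dimensional subvariety. By the Tsen--Lang theorem, some line through $x$ cuts out $3x$ on $X$. By linear algebra, some line through $x$ cuts out $2x+y$ with $y\in L$. Three collinear points add up to zero modulo the image of $P_*$, so $x$ is equivalent to $y$, and $y$ stays on $L$. Apart from the Tsen--Lang theorem, we use only the first two chapters of \cite{Fulton}.

\begin{remark}
The line cutting out $3x$, and the plan of combining a factor $3$ with a factor $2$, are Mboro's. In \cite[Theorem 1.3]{Mboro}, the factor $2$ is obtained by resolving a unirational parametrization of degree $2$, applying the blow-up formula for Chow groups and the Lefschetz theorem in \'etale cohomology, and then treating an error term by means of a nodal hyperplane section and a second blow-up. Our main observation is that the line cutting out $2x+y$, an instance of the classical tangent construction (\cite{Manin}), replaces all of this. Both factors then come from one elementary lemma, for which no smooth model is required.

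Another proof was given by Lyu (\cite{Lyu}). His theorem covers all $1\leq i\leq n-2$, for smooth cubics over any field which carry a $1$-cycle of degree $1$. It follows Shen's method of secant lines, and relies on Voisin's description of a blow-up of the Hilbert square $X^{[2]}$ (\cite{Voisin}) and on computations with Segre classes.
\end{remark}

The second section is not needed for Theorem \ref{main}. We show there that passing to the generic point also shortens the method of secant lines. This gives a brief proof of the inversion formula of \cite[Theorem 0.8]{Mboro} and \cite{Lyu} (Theorem \ref{inversion}), and hence of Lyu's theorem over algebraically closed fields:

\begin{corollary}\label{cor}
Let $X\subset\PP^{n+1}_k$ be a smooth cubic hypersurface over an algebraically closed field. Then $P_*:\CH_{i-1}(F(X))\to\CH_i(X)$ is surjective for $1\leq i\leq n-2$.
\end{corollary}

\section{Collinearity formula}
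Let $k$ be algebraically closed, let $X=\{g=0\}\subset\PP^{n+1}_k$ be any cubic hypersurface, and let $1\leq i\leq n-2$. This inequality holds when $n\geq2^i+1$. Varieties are integral, but may be singular. We write $R\subset\CH_i(X)$ for the image of $P_*$, and $H_X^{n-i}\in\CH_i(X)$ for the intersection of the Cartier divisor $X$ with the generator $[\PP^{i+1}]$ of $\CH_{i+1}(\PP^{n+1})$.

A morphism $\varphi$ from a projective variety $B$ to the Grassmannian of lines gives a $\PP^1$-bundle $\pi:\PP_B\to B$ and a map $f:\PP_B\to\PP^{n+1}$. If $\dim B=i-1$ and all these lines lie in $X$, then by \cite[Proposition 1.7]{Fulton}
\begin{equation}\label{ruled}
f_*[\PP_B]=P_*\varphi_*[B]\in R.
\end{equation}

Let $K$ be the function field of a variety of dimension $i$. A point $x\in X(K)$ defines a class $[x]:=x_*[B]\in\CH_i(X)$, where $B$ is any projective model of $K$ on which $x$ is a morphism. The following lemma is modelled on the proof of \cite[Theorem 1.2]{Mboro}, where the three points coincide.

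\begin{lemma}\label{collinear}
Let $\ell\subset\PP^{n+1}_K$ be a line and $x_1,x_2,x_3\in\ell(K)$. Assume that $g_{|\ell}$ either is zero or has divisor $x_1+x_2+x_3$. Then
$$[x_1]+[x_2]+[x_3]\in R+\ZZ\, H_X^{n-i}.$$
\end{lemma}

\begin{proof}
Taking the closure of a graph, choose a projective model $B$ of $K$ on which $\ell$ and the $x_j$ are morphisms. Then $\pi:\PP_B\to B$ has generic fiber $\ell$, and the $x_j$ define sections $S_j\subset\PP_B$. Choose a nonzero rational section $s$ of $f^*\mathcal O(3)$ whose divisor on $\ell$ is $x_1+x_2+x_3$, taking $s=f^*g$ if $g_{|\ell}\neq0$. As Weil divisors,
$$\operatorname{div}(s)=S_1+S_2+S_3+\sum_T m_T\,\pi^{-1}(T),$$
where the $T\subset B$ are subvarieties of dimension $i-1$. Whether or not $g_{|\ell}$ is zero, this cycle is supported on $f^{-1}(X)$ and represents $f^*X\cdot[\PP_B]$ there, by definition (\cite[Definition 2.3]{Fulton}). By the projection formula (\cite[Proposition 2.3(c)]{Fulton}), its image in $\CH_i(X)$ is $X\cdot f_*[\PP_B]$, a multiple of $H_X^{n-i}$. Finally, $S_j$ has image $[x_j]$, and each $\pi^{-1}(T)$ which occurs has image in $R$ by \eqref{ruled}.
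\end{proof}

For smooth $X$, the next statement is \cite[Proposition 1.4]{Mboro} when $i=2$, and is found in \cite{Lyu} in general. Like Mboro, we use a linear section which is singular along a line.

\begin{lemma}\label{linear}
The cubic $X$ contains a line, and $H_X^{n-i}\in R$.
\end{lemma}

\begin{proof}
We claim that there are a line $L$ and a linear space $\Pi\supset L$ of dimension $i+1$ such that $g_{|\Pi}$ vanishes to order at least $2$ along $L$. Since flag schemes are proper over $\ZZ$, this is a closed condition on the projective space of cubic forms over $\ZZ$. So it suffices to check it for smooth cubics in characteristic $0$. Write $g(v)=\tau(v,v,v)$ with $\tau$ symmetric and trilinear. The $n+2$ bilinear equations $\tau(a,b,\cdot)=0$ have a solution $(a,b)\in X\times X$, because $2n\geq n+2$, and $a\neq b$ because $X$ is smooth. The linear space $\{\tau(a,a,\cdot)=\tau(b,b,\cdot)=0\}$ contains $L=\langle a,b\rangle$ and has dimension at least $n-1\geq i+1$. Choose $\Pi\supset L$ inside it. Then $\tau(L,L,\Pi)=0$, which is the claim.

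In coordinates $(u_0,u_1,t_1,\dots,t_i)$ on $\Pi$ with $L=\{t=0\}$, the class $H_X^{n-i}$ is therefore represented by the divisor of a form of degree $\leq1$ in $u$: take $g_{|\Pi}$, or $t_1^3$ if $\Pi\subset X$. Each irreducible component $V$ of this divisor has an equation
$$u_0b_0(t)+u_1b_1(t)+c(t)=0.$$
If $b_0=b_1=0$, then $V$ is a cone. Otherwise the generic fiber of the projection $t:V\dashrightarrow\PP^{i-1}$ is a line. In both cases $V$ is swept out birationally by a family of lines, so $[V]\in R$ by \eqref{ruled}.
\end{proof}

Recall the Tsen--Lang theorem (\cite{Lang}): over the function field of an $i$-dimensional variety over $k$, every form of degree $e$ in more than $e^i$ variables has a nontrivial zero.

\begin{proof}[Proof of Theorem \ref{main}]
Fix a line $L\subset X$. We must show that $[\Sigma]\in R$ for every subvariety $\Sigma\subset X$ of dimension $i$, and we may assume $\Sigma\neq L$. Let $K=k(\Sigma)$ and let $x\in X(K)$ be the generic point of $\Sigma$, so that $[x]=[\Sigma]$ and $x\notin L(K)$. Represent points by vectors of $K^{n+2}$ and expand
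$$g(\lambda x+\mu v)=\lambda^2\mu\, g_1(v)+\lambda\mu^2 g_2(v)+\mu^3g(v),$$
where $g_1$ is a linear form and $g_2$ a quadratic form over $K$.

The linear form $g_1$ has a zero $y\in L(K)$, and then $g(\lambda x+\mu y)=\lambda\mu^2g_2(y)$. Lemmas \ref{collinear} and \ref{linear} give $2[x]+[y]\in R$. The class $[y]$ is zero if $i>1$ and a multiple of $[L]$ if $i=1$. Hence
\begin{equation}\label{two}
2[\Sigma]\in R.
\end{equation}

On a complement of $Kx$ in $K^{n+2}$, the kernel of $g_1$ has dimension at least $n>2^i$. By the Tsen--Lang theorem it contains a vector $v\neq0$ with $g_2(v)=0$, and then $g(\lambda x+\mu v)=\mu^3g(v)$. The same lemmas give $3[\Sigma]\in R$. Subtracting \eqref{two}, we get $[\Sigma]\in R$.
\end{proof}

\section{Inversion formula}
In this section $X=\{g=0\}$ is a smooth cubic hypersurface of dimension $n\geq2$ over an arbitrary field $k$. Then $F(X)$ is smooth of dimension $2n-4$ (\cite[Corollary 1.12]{AK}). The Hilbert square $X^{[2]}$ is smooth of dimension $2n$, and it maps to the Grassmannian because a subscheme of length $2$ spans a line. The preimage $j:P_2\hookrightarrow X^{[2]}$ of $F(X)$ is a $\PP^2$-bundle $\rho:P_2\to F(X)$, so it has codimension $2$. We write $\sigma$ for the Pl\"ucker class and for its pull-backs.

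\begin{theorem}\label{inversion}
Let $\Sigma\subset X$ be a generically smooth subvariety of dimension $i\geq1$ and degree $d$, and let $\Sigma^{[2]}\subset X^{[2]}$ be the closure of the Hilbert square of its smooth locus. Then
$$(2d-3)[\Sigma]+P_*\big(\sigma^{i-1}\cdot\rho_*j^*[\Sigma^{[2]}]\big)\in\ZZ\, H_X^{n-i}.$$
\end{theorem}

The formula is due to Shen for curves (\cite{Shen1}, \cite{Shen2}), to Mboro for smooth $\Sigma$ (\cite[Theorem 3.1]{Mboro}) and to Lyu for singular $\Sigma$ (\cite{Lyu}). The residual divisor $W$ below comes from these papers and from \cite{Voisin}, and Lemma \ref{residual} is a reformulation of \cite[Lemma 3.4]{Mboro}. The simplification is that we read off the coefficient of $[\Sigma]$ over the generic point of $\Sigma$, which avoids the excess intersection computations.

Let $\pi:\PP\to X^{[2]}$ be the family of spanned lines, $f:\PP\to\PP^{n+1}$ the natural map, and $\mathcal E=\pi_*f^*\mathcal O(1)$ the bundle of linear forms on these lines. Let $\mathcal M\subset\operatorname{Sym}^2\mathcal E$ be the line bundle of quadratic forms vanishing on the subscheme of length $2$. Let $\mathcal K\subset\pi^*\mathcal E$ be the line bundle of linear forms vanishing at the given point of $\PP$, and put $\nu=c_1(\pi^*\mathcal M\otimes\mathcal K)$. The universal subscheme is a divisor $D\subset\PP$. It is the blow-up of $X\times X$ along the diagonal, $f_{|D}$ is the first projection, and $\pi_{|D}$ is a flat double cover, \'etale away from the diagonal.

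\begin{lemma}\label{residual}
In $\CH_{2n-1}(f^{-1}(X))$ we have $\nu\cdot[f^{-1}(X)]=\nu\cdot[D]+[\pi^{-1}(P_2)]$.
\end{lemma}

\begin{proof}
The cubic forms vanishing on the subscheme of length $2$ make up the subbundle $\mathcal M\otimes\mathcal E\subset\operatorname{Sym}^3\mathcal E$. Thus $g$ gives a section $s$ of $\mathcal M\otimes\mathcal E$, with zero scheme $P_2$. Moreover $f^{-1}(X)=D+W$, where the divisor $W$ is the zero scheme of the image of $\pi^*s$ in $\pi^*\mathcal M\otimes f^*\mathcal O(1)$. On $W$, therefore, $\pi^*s$ is a section of the line bundle $\pi^*\mathcal M\otimes\mathcal K$. Its zero scheme $\pi^{-1}(P_2)$ has codimension $1$ in the Cohen--Macaulay scheme $W$, so $\nu\cdot[W]=[\pi^{-1}(P_2)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inversion}]
Since $f^{-1}(X)\subset X^{[2]}\times X$, Lemma \ref{residual} gives an identity of correspondences from $X^{[2]}$ to $X$. Let it act on $\sigma^{i-1}\cdot[\Sigma^{[2]}]$. The left-hand side is the restriction of the class $\nu\cdot[\PP]$ on $X^{[2]}\times\PP^{n+1}$, so it yields a multiple of $H_X^{n-i}$. The term $[\pi^{-1}(P_2)]$ yields $P_*(\sigma^{i-1}\cdot\rho_*j^*[\Sigma^{[2]}])$. The term $\nu\cdot[D]$ yields
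$$f_*\big(\nu\,\sigma^{i-1}\cdot[\mathrm{Bl}_\Delta(\Sigma\times\Sigma)]\big)=a[\Sigma],$$
where $a$ is the degree of $\nu\,\sigma^{i-1}$ on the generic fiber of the first projection $\mathrm{Bl}_\Delta(\Sigma\times\Sigma)\to\Sigma$.

This fiber is the blow-up of $\Sigma_K$ at the smooth $K$-point $x$, where $K=k(\Sigma)$ and $x$ is the generic point. Let $h$ be its hyperplane class and $E$ its exceptional divisor. The lines it parametrizes are given by projection from $x$, so $\sigma=h-E$. Hence $\sigma^i=d-1$ and $h\,\sigma^{i-1}=d$. The linear forms vanishing at the fixed point $x$ and those vanishing at the moving point form line bundles $\mathcal K$ and $\mathcal K'$, of classes $\sigma$ and $\sigma-h$, and $\mathcal M$ pulls back to $\mathcal K\otimes\mathcal K'$. So $\nu=3\sigma-h$ on this fiber, and $a=3(d-1)-d=2d-3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\Sigma\subset X$ be a subvariety of dimension $i$ and degree $d$. The proof of \eqref{two} used only $1\leq i\leq n-2$, so $2[\Sigma]\in R$. Theorem \ref{inversion} and Lemma \ref{linear} give $(2d-3)[\Sigma]\in R$. Hence $[\Sigma]\in R$.
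\end{proof}

\end{document}
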